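\documentclass[prl]{revtex4}

\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Radiative Processes in Strong Gravitational Fields:\\ Exact Spectra and Energy Loss at Finite Deflection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the probability that a freely falling fermion emits a photon in an arbitrary gravitational plane wave. The result is exact in the metric, includes spin and recoil, and holds beyond caustics. It follows from the field-free vertex when the squared transverse momentum is replaced by a quantity built from the equation of geodesic deviation. The same method gives the classical emission of scalars, photons and gravitons. In vacuum the loss is an integral over pairs of points separated by a conjugate point. Through the Penrose limit this gives the leading high-energy loss at any deflection angle, which grows with the Lorentz factor as $\gamma^2$ for photons and as $\gamma^2\ln\gamma$ for gravitons. For a Schwarzschild mass one formula contains both the known small-angle and light-ring results. We obtain from it the first finite-angle correction, and the quantum photon spectrum in both limits.
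\end{abstract}

\maketitle

Conservation of energy and momentum prevents a free electron from emitting a photon. A gravitational field lifts the prohibition, because tidal forces separate the electron from the virtual photons that accompany it. Papini \cite{papini} proposed to calculate such processes by inserting generalized momenta in the field-free probabilities, and concluded that the probabilities are linear in the metric deviation $h_{\mu\nu}$. A power series in $h_{\mu\nu}$ cannot start in this way, since the probability vanishes at $h_{\mu\nu}=0$ and is non-negative for both signs of $h_{\mu\nu}$. We show that an exact replacement rule nevertheless exists. A loss linear in the mass of the source also reappears, as a non-analytic effect at high energy.

Several cases are already understood. A particle of Lorentz factor $\gamma$, deflected through an angle $\theta\ll1/\gamma$, radiates an energy proportional to $\theta^2\gamma^3$ \cite{peters}. For $1/\gamma\lesssim\theta\ll1$ the source can be treated as a shock wave. This has been done for gluon emission \cite{lodone}, for classical scalar and electromagnetic fields \cite{fursaev}, and for gravitational radiation \cite{gv,saavedra,rosi,bohnenblust}. These resummations stop at small angles, and the limit $\gamma\to\infty$ at fixed $\theta$ is left open in \cite{saavedra}. At the opposite extreme, classical radiation from circular orbits near the light ring has long been studied \cite{gsr}, and its logarithmic divergence for gravitons was recently determined \cite{barausse,trestini}. In plane waves, Hollowood and Shore \cite{hs} expressed scalar decay and photon pair creation through the Van Vleck matrix, and theirs is the work closest to our method. Audagnotto and Di Piazza \cite{adp} obtained the squared amplitude for photon emission as a double integral at fixed final momenta.

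Our main results are the photon spectrum (\ref{qed}), the classical spectra (\ref{cl}), and the loss formulas (\ref{loss}), which are exact in plane waves. Their Penrose limit (\ref{lossgen}) covers the range between the shock wave and the light ring. We work to lowest order in the coupling to the emitted field, with $\hbar=c=1$, $\alpha=e^2/4\pi$ and signature $-2$.

Consider first the metric
\begin{equation}\label{pp}
ds^2=2\,du\,(dv+\Phi\,du)-dz^idz^i\,,\qquad \Phi=\Phi(u,\bm z)\,,\qquad i=1,2\,,
\end{equation}
with frame $e_+=\partial_u-\Phi\partial_v$, $e_-=\partial_v$, $e_i=\partial_i$ and unit determinant. The spin connection has only a $u$ component, proportional to $\partial_i\Phi\,\hat\gamma^+\hat\gamma^i$, where $\hat\gamma^a$ are the constant Dirac matrices. It drops out of the Dirac operator because $(\hat\gamma^+)^2=0$. In the gauge ${\cal A}_v=0$, the only frame component of the field strength that contains $\Phi$ is ${\cal F}_{+i}=(\partial_u-\Phi\partial_v){\cal A}_i-\partial_i{\cal A}_u$. The QED Lagrangian therefore differs from the flat one by
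\begin{equation}\label{dL}
\Delta{\cal L}=-\Phi\left[i\bar\psi\hat\gamma^+\partial_v\psi+(\partial_v{\cal A}_i)^2\right]=-\Phi\,T_{vv}\,.
\end{equation}
The same holds for a scalar field. This term contains neither ${\cal A}_u$ nor the constrained half of $\psi$. If $u$ is used as time, the constraints and vertices are thus those of flat light-front theory \cite{lf}. Since $T_{vv}$ is the density of the conserved momentum $p\equiv p_v>0$, the whole effect of gravity on a particle of any of these spins is
\begin{equation}\label{H1}
p_u=\frac{\bm p^2+m^2}{2p}\ \longrightarrow\ \frac{\bm p^2+m^2}{2p}+p\,\Phi(u,\bm z)\,.
\end{equation}
This is the familiar Galilean form of motion in (\ref{pp}) \cite{dgh}, and it provides the exact generalized momentum.

We now take a plane wave, $\Phi=\frac12\bm z\cdot K(u)\bm z$. The tidal matrix $K$ is symmetric, smooth and of compact support, but otherwise arbitrary. Its trace is the Ricci component $R_{uu}$. Let a particle of mass $m$ split into particles of masses $m_1,m_2$ and momenta $xp$, $(1-x)p$. Denote their transverse separation by $\bm r$ and its conjugate momentum by $\bm k$. Because $\Phi$ is quadratic, the sum of the two Hamiltonians (\ref{H1}) equals the Hamiltonian of the parent, acting on the center of momentum, plus
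\begin{equation}\label{Hr}
H_r=\Omega+\frac{\bm k^2}{2\mu}+\frac{\mu}{2}\,\bm r\cdot K(u)\bm r\,,\qquad
\mu=x(1-x)p\,,\qquad \Omega=\frac{\epsilon^2}{2\mu}\,,
\end{equation}
where $\epsilon^2=(1-x)m_1^2+xm_2^2-x(1-x)m^2$. The process is kinematically forbidden when $\epsilon^2>0$.

The light-front vertex ${\cal M}(x,\bm k)$ does not depend on the total transverse momentum. The center of momentum therefore evolves in the same way before and after the emission, as in Kohn's theorem \cite{kohn}, and drops out of the probability. For every initial transverse state,
\begin{equation}\label{amp}
\frac{d{\cal P}}{dx}=\sum\Big\|\int du\;{\cal U}(\infty,u)\,V\Big\|^2
=\sum\iint du\,du'\,\langle V|{\cal U}(u,u')|V\rangle\,,\qquad
V(\bm k)=\frac{{\cal M}(x,\bm k)}{8\pi^{3/2}\sqrt{\mu p}}\,.
\end{equation}
Here ${\cal U}$ is the evolution operator of $H_r$, the norm is that of $L^2(d^2k)$, and $\sum$ averages over initial and sums over final helicities. The coupling is switched off adiabatically at $u=\pm\infty$.

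For $\epsilon^2>0$ this expression is finite. Put $V=(\Omega+\bm k^2/2\mu)\varphi$, so that $\varphi$ is the wave function of the virtual pair. An integration by parts with $\partial_u{\cal U}(\infty,u)=i\,{\cal U}H_r$ turns the amplitude into $-\frac{\mu}{2}\int du\,{\cal U}(\infty,u)\,(\bm r\cdot K\bm r)\varphi$. For all vertices used below, $\varphi$ decays exponentially in $r$ and is $O(r^{-2})$ at the origin, so $(\bm r\cdot K\bm r)\varphi$ is square integrable. At fixed $x$ the probability is thus bounded by a constant times $(\int\|K\|du)^2$.

The oscillator (\ref{Hr}) can be solved, as is done for radiation in dense media \cite{zakharov}. Write the solutions of the Jacobi equation $\ddot{\bm r}=-K\bm r$ as $\bm r=A\bm r'+B\dot{\bm r}'$, $\dot{\bm r}=C\bm r'+D\dot{\bm r}'$, where primes refer to $u'$. With $s=u-u'$ and $N=B^{-1}$,
\begin{equation}\label{kernel}
\langle\bm r|{\cal U}(u,u')|\bm r'\rangle=\frac{\mu\,e^{-i\Omega s}}{2\pi i}\,F_0\,
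\exp\Big\{\frac{i\mu}{2}\big[\bm r\cdot DN\bm r-2\bm r'\cdot N\bm r+\bm r'\cdot NA\bm r'\big]\Big\}\,,
\qquad F_0=(\det B)^{-1/2}.
\end{equation}
The determinant vanishes at conjugate points, and (\ref{amp}) dictates how to pass them. Multiply $V$ by $\exp(-\delta\bm k^2/2\mu)$ with $\delta\to0^+$. This adds a free evolution through the time $-i\delta$ at each end, and changes $B$ into $B-i\delta(A+D)+O(\delta^2)$. Suppose that $B\bm a=0$ at $u=u_c$. The symplectic identities $B^TD=D^TB$ and $A^TD-C^TB=1$ give $B^TD\bm a=0$ and $A^TD\bm a=\bm a$. Since $\partial_uB=D$, the element of the regulated matrix between its left and right null vectors is, to first order,
\[
|D\bm a|^2(u-u_c)-i\delta\left(|\bm a|^2+|D\bm a|^2\right).
\]
Every singularity must therefore be read with $u\to u-i0$, including that at $s=0$, where $F_0\simeq1/(s-i0)$. In particular $F_0$ gains a factor $-i$ at each simple conjugate point.

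A polynomial vertex acts on (\ref{kernel}) by differentiation at $\bm r=\bm r'=0$, with $\bm k=-i\partial_{\bm r}$ and $\bm k'=i\partial_{\bm r'}$. The derivatives obey Wick's theorem with the contractions
\begin{equation}\label{wick}
k_ik'_j\to-i\mu N_{ji}\,,\qquad k_ik_j\to-i\mu(DN)_{ij}\,,\qquad k'_ik'_j\to-i\mu(NA)_{ij}\,.
\end{equation}
For parity-conserving scalar, Yukawa and gauge couplings each helicity amplitude is either independent of $\bm k$ or proportional to $k_\pm=k_1\pm ik_2$. Hence $\sum{\cal M}^*(\bm k){\cal M}(\bm k')=a_0+a_1\,\bm k\cdot\bm k'$. The two momentum integrals in (\ref{amp}) give $(2\pi)^2$ times the derivatives of (\ref{kernel}), and we find
\begin{equation}\label{master}
\frac{d{\cal P}}{dx}=\frac{1}{16\pi p}\iint du\,du'\,\frac{e^{-i\Omega s}}{2\pi i\sqrt{\det B}}
\left[a_0-i\mu\,a_1\,{\rm tr}\,B^{-1}\right].
\end{equation}
This is the replacement rule: $\bm k^2$ in the field-free light-front expression becomes $-i\mu\,{\rm tr}\,B^{-1}$. For $K=0$ we have $B=s$, and residues give the rate $(a_0-a_1\epsilon^2)/16\pi p$ if $\epsilon^2<0$ and zero if $\epsilon^2>0$, as they should. The case $a_1=0$ corresponds to the scalar decay of \cite{hs}.

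For the emission of a photon of momentum $xp$ by a fermion, $\epsilon=xm$ and \cite{lf}
\[
a_0=\frac{8\pi\alpha\,m^2x^2}{1-x}\,,\qquad a_1=\frac{8\pi\alpha\,S(x)}{x(1-x)}\,,\qquad S(x)=\frac{1+(1-x)^2}{x}\,.
\]
With $F_1=F_0\,{\rm tr}\,N$, the spectrum is
\begin{equation}\label{qed}
\frac{d{\cal P}}{dx}=-\frac{\alpha}{4\pi}\iint du\,du'\,e^{-i\Omega s}\left[S(x)F_1+2ix\Omega F_0\right],
\qquad \Omega=\frac{x\,m^2}{2(1-x)p}\,.
\end{equation}
The second term describes helicity flip. No expansion in $K$, $x$ or $m/p$ has been made.

The classical limit is $x\to0$ at fixed $\Omega$. With $\gamma=p/m$ and $\omega=xp$ we then have $\mu=\omega$, $\epsilon=\omega/\gamma$ and $\Omega=\omega/2\gamma^2$. In this limit the method extends to gravitons, provided that the wave is a vacuum solution. To see this, note that the bivector $Z=\partial_v\wedge(\partial_1\pm i\partial_2)$ is covariantly constant. Linearize the identity $\Box\,{\rm Riem}=\nabla\nabla{\rm Ric}+{\rm Riem}*{\rm Riem}$ about the wave, in the gauge $h_{v\mu}=0$, and contract it with $Z^{ab}Z^{cd}$.

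Give each lower frame index $-$ the boost weight $+1$, and each lower index $+$ the weight $-1$. The contraction selects weight $2$. The background curvature and its derivatives have weight at most $-2$, while $h$ and its first two derivatives have weight at most $2$. All products of the two therefore drop out. The trace of the stress tensor drops out as well, because $Z^{ab}Z^{cd}g_{bd}=0$. There remains the scalar equation
\[
\Box\big(Z^{ab}Z^{cd}\delta R_{abcd}\big)\propto G\,\nabla_a\nabla_c\big(Z^{ab}Z^{cd}T_{bd}\big)\,.
\]
The right side has its flat form, since the upper indices lie along $\partial_v$ and $\partial_i$, for which $\Gamma^a_{bc}=0$. By the symmetries of the wave we may put the particle on the geodesic $\bm z=0$, $v=u/2\gamma^2$. The source is then that of uniform motion in flat spacetime, and each mode $e^{-i\omega v}$ obeys the Schr\"odinger equation of (\ref{Hr}) with this source. The radiated momentum is measured after the wave has passed, where spacetime is flat. Equation (\ref{amp}) thus applies with the flat vertex.

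For helicity $\pm\ell$, with $\ell=0,1,2$, the flat vertices are $2mq$, $2me\,(\varepsilon_\pm\cdot U)$ and $\sqrt{32\pi G}\,m^2(\varepsilon_\pm\cdot U)^2$. Here $q$ is the scalar charge, $U$ is the four-velocity, and $\varepsilon_\pm\cdot U=k_\pm/(\sqrt2\,\epsilon)$ up to a phase. It follows that
\[
\sum{\cal M}^*(\bm k){\cal M}(\bm k')=16\pi g_\ell\,m^2\epsilon^{-2\ell}\,{\rm Re}\,(k_+k'_-)^\ell\,,\qquad
g_0=\frac{q^2}{4\pi}\,,\quad g_1=\alpha\,,\quad g_2=Gm^2\,.
\]
Let $E_\ell$ denote the radiated $p_v$, so that $dE_\ell/d\omega=x\,d{\cal P}/dx$. The contractions (\ref{wick}) give
\begin{equation}\label{cl}
\frac{dE_\ell}{d\omega}=\frac{g_\ell}{2\pi}\,(2\Omega)^{1-\ell}(-i)^{\ell+1}\iint du\,du'\,e^{-i\Omega s}F_\ell\,,
\end{equation}
\begin{equation}\label{F2}
F_2=2F_0\left[({\rm tr}\,N)^2-(N_{12}-N_{21})^2+{\rm tr}(\sigma\sigma')\right],
\end{equation}
where $\sigma$ and $\sigma'$ are the trace-free parts of $DN$ and $NA$.

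We now integrate over frequency. The flat kernels $2^\ell\ell!/(s-i0)^{\ell+1}$ contribute nothing for $\Omega>0$ and can be subtracted. Let $R_\ell(s)$ be the integral of the subtracted $F_\ell$ over $u+u'$ at fixed $s$, with the measure $du'$. It is $O(|s|^{-\ell})$ at large $|s|$, because outside the wave $B$ grows linearly in each argument. Unitarity of ${\cal U}$ gives $R_\ell(-s)=(-1)^{\ell+1}R_\ell(s)^*$. At small $s$ we have $B=s-Ks^3/6+O(s^5)$, with $K$ taken at the midpoint, and $\sigma,\sigma'=O(s)$. Hence
\[
R_0\simeq\frac{s}{12}\,{\cal R}\,,\qquad R_1\simeq\frac13\,{\cal R}\,,\qquad R_2=\frac{2{\cal R}}{s-i0}+O(s)\,,\qquad
{\cal R}=\int{\rm tr}\,K\,du\,.
\]
Using $d\omega=2\gamma^2d\Omega$ and $\int_0^\infty d\Omega\,e^{-i\Omega s}=-i/(s-i0)$, we obtain from (\ref{cl})
\[
E_0=\frac{2ig_0\gamma^2}{\pi}\int\frac{R_0\,ds}{(s-i0)^2}\,,\qquad
E_1=\frac{i\alpha\gamma^2}{\pi}\int\frac{R_1\,ds}{s-i0}\,,\qquad
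\lim_{\Omega\to0}\,\omega\frac{dE_2}{d\omega}=\frac{iGp^2}{2\pi}\int R_2\,ds\,.
\]
Separating the poles at $s=0$ from the principal values, and recalling that ${\cal R}=0$ for gravitons, we arrive at
\begin{equation}\label{loss}
E_0=g_0\gamma^2\Big(4I_0-\frac{\cal R}{6}\Big)\,,\qquad
E_1=\alpha\gamma^2\Big(2I_1-\frac{\cal R}{3}\Big)\,,\qquad
\lim_{\Omega\to0}\,\omega\frac{dE_2}{d\omega}=Gp^2I_2\,,
\end{equation}
\begin{equation}\label{I}
I_\ell=-\frac1\pi\iint_{u>u'}du\,du'\;s^{\ell-2}\,{\rm Im}\,F_\ell\,.
\end{equation}
The terms in ${\cal R}$ reproduce the Ricci terms of the scalar and electromagnetic self-force \cite{hobbs}. Since $F_\ell$ is real up to the first conjugate point, the integrals $I_\ell$ come entirely from caustics. In vacuum they account for the whole loss. They are missed when Huygens' principle is used to discard the nonlocal self-force in a plane wave \cite{dwbh}. That step is valid only before the first caustic, where the Green function changes its form \cite{harte}.

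These formulas reach other spacetimes through the Penrose limit \cite{penrose}. Introduce null Fermi coordinates along a null geodesic, on which the curvature scale is $L$. In the tube $|\bm z|\sim\delta L$, $|v|\sim\delta^2L$, the metric is a plane wave up to terms of relative order $\delta$, and $K$ is the tidal matrix of the geodesic. By (\ref{kernel}), a quantum of energy $\omega$ is formed within such a tube with $\delta=(\omega L)^{-1/2}$. In a stationary spacetime we normalize $u$ so that $p$ and $\omega$ are Killing energies.

For $\ell=0,1$ the loss is dominated by $\omega\sim\gamma^2/L$, where $\delta\sim1/\gamma$. For $\ell=2$, the plateau in (\ref{loss}) extends from $\omega\sim1/L$ to $\gamma^2/L$, a range of $2\ln\gamma$ in $\ln\omega$. On a scattering geodesic of a stationary vacuum spacetime the classical losses, including absorption by a horizon, are therefore
\begin{equation}\label{lossgen}
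E_0\simeq4g_0\gamma^2I_0\,,\qquad E_1\simeq2\alpha\gamma^2I_1\,,\qquad E_2\simeq2Gp^2I_2\ln\gamma\qquad(\gamma\to\infty)\,.
\end{equation}
Unlike (\ref{loss}), these are the leading terms of an expansion. They rest on the usual power counting of the Penrose limit, and we do not give a rigorous bound on the remainder. We test them below against independent results in two opposite regimes.

Let us apply them to a Schwarzschild mass $M$ and an impact parameter $b>3\sqrt3\,GM$. With $\rho$ and $\phi$ the Schwarzschild radius and azimuth on the null geodesic, $\dot\rho^2=1-b^2(1-2GM/\rho)/\rho^2$, $\dot\phi=b/\rho^2$ and \cite{penrose}
\begin{equation}\label{schw}
K=\frac{3GMb^2}{\rho^5}\,{\rm diag}(1,-1)\,.
\end{equation}
The first direction is normal to the orbital plane. Direct differentiation shows that $\rho e^{\pm i\phi}$ solves the Jacobi equation in this direction, and that $\rho\dot\rho$ solves it in the other. Thus $B_1=\rho\rho'\sin(\phi-\phi')/b$, while $B_2$ follows by quadrature and is positive for $s>0$. If $j$ is the integer part of $(\phi-\phi')/\pi$, then $F_0=(-i)^j|B_1B_2|^{-1/2}$ and
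\begin{equation}\label{Ischw}
I_\ell(b)=\frac1\pi\,{\rm Pf}\!\!\iint_{j\ {\rm odd}}\!\!du\,du'\,\frac{(-1)^{(j-1)/2}\,s^{\ell-2}\,Y_\ell}{\sqrt{|B_1B_2|}}\,,
\end{equation}
\[
Y_0=1\,,\qquad Y_1=\frac1{B_1}+\frac1{B_2}\,,\qquad
Y_2=2Y_1^2-\Big(\partial_u\ln\Big|\frac{B_1}{B_2}\Big|\Big)\Big(\partial_{u'}\ln\Big|\frac{B_1}{B_2}\Big|\Big)\,.
\]
Here Pf is Hadamard's finite part, and we have used $D=\partial_uB$ and $A=-\partial_{u'}B$. Equations (\ref{lossgen}) and (\ref{Ischw}) give the leading loss at every deflection angle, including orbits that wind around the hole.

To evaluate them at small angles, consider a thin lens $K=\delta(u)\,{\rm diag}(\kappa_1,\kappa_2)$. The kernels differ from the flat ones only for $u>0>u'$, where $B_i=s-\kappa_iu|u'|$, $D_i=1-\kappa_i|u'|$ and $A_i=1-\kappa_iu$. One finds $2\,{\rm tr}(\sigma\sigma')=(1/B_1-1/B_2)^2$. Let $\langle\cdot\rangle$ denote the average over an angle $\vartheta$. Applying $\partial_{B_1}+\partial_{B_2}$ once and twice to $\langle(B_1\cos^2\vartheta+B_2\sin^2\vartheta)^{-1}\rangle=(B_1B_2)^{-1/2}$, we get
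\begin{equation}\label{thin}
F_\ell=2^\ell\ell!\,\big\langle(s-\tau u|u'|)^{-\ell-1}\big\rangle\,,\qquad \tau=\kappa_1\cos^2\vartheta+\kappa_2\sin^2\vartheta\,.
\end{equation}
Put $u=sy$, $|u'|=s(1-y)$ and $\eta=\tau sy(1-y)$. Only $\tau>0$ contributes to (\ref{I}). The integrals that remain are $\int_0^1y(1-y)dy=1/6$ and ${\rm Im}\int d\eta\,\eta^{-2}(1-\eta+i0)^{-\ell-1}=-\pi(\ell+1)$. With $\tau_+=\max(\tau,0)$,
\begin{equation}\label{Ithin}
I_\ell=\frac{2^\ell(\ell+1)!}{6}\,\langle\tau_+\rangle\,.
\end{equation}
Since ${\cal R}=2\langle\tau\rangle$, the electromagnetic loss is $E_1=\frac23\alpha\gamma^2\langle|\tau|\rangle$. It is of first degree in the curvature but even in its sign, which is how it evades the argument of the opening paragraph.

For $\theta\ll1$ the mass has focal length $f=b^2/4GM\simeq b/\theta$. The pairs of points in (\ref{Ischw}) then lie on opposite sides of it, each at a distance of order $f$ or more, where $Kf^2=O(\theta^4)$. Only the transfer matrix across the mass matters. Refer it to the periastron and expand it in $K$. Its element $B$ is of order $\int u^2\|K\|du=O(\theta^2f)$. Its elements $A$ and $D$ are $1+O(\theta^2)$, because $\int uK\,du$ vanishes by symmetry. Up to relative order $\theta^2$ the mass is therefore a thin lens.

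Its powers are $\kappa_1=\sin\theta/b$, from $B_1$, and $\kappa_2=d\theta/db$, from the divergence of neighboring rays in the plane. The deflection of light is $\theta=4\xi+15\pi\xi^2/4+O(\xi^3)$ with $\xi=GM/b$ \cite{epstein}. Then
\[
b\,\tau=-\frac{15\pi}{8}\xi^2+\Big(4\xi+\frac{45\pi}{8}\xi^2\Big)\cos2\vartheta+O(\xi^3)\,,\qquad
b\,\langle\tau_+\rangle=\frac1\pi\Big(4\xi+\frac{45\pi}{8}\xi^2\Big)-\frac{15\pi}{16}\xi^2+O(\xi^3)\,,
\]
and (\ref{lossgen}) becomes
\begin{equation}\label{small}
\{E_0,\,E_1,\,E_2\}\simeq\frac{8\,GM\gamma^2}{3\pi b^2}\,\big\{g_0,\ 2\alpha,\ 12\,Gm^2\ln\gamma\big\}
\left[1+\frac{15\pi}{64}(6-\pi)\frac{GM}{b}+O\Big(\frac{G^2M^2}{b^2}\Big)\right].
\end{equation}
The finite-angle correction is the same for the three helicities. The tube of width $f/\gamma$ must be narrower than $b$, so (\ref{small}) holds for $\gamma\theta\gg1$. There it replaces the perturbative growth $\theta^2\gamma^3$.

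The leading graviton term provides the first test. In our variables, the shock-wave spectrum of \cite{bohnenblust} reads
\[
\frac{dE_2}{d\omega}=\frac{2Gm^2}{\pi^2}\int d^2r\,\epsilon^2{\rm K}_2^2(\epsilon r)\,[1-\cos\omega T]\,,\qquad
T=4GM\Big[\ln\frac{|\bm b+\bm r|}{b}-\frac{\bm b\cdot\bm r}{b^2}\Big]\,,
\]
where ${\rm K}_2$ is the Bessel function. For $1/GM\ll\omega\ll\gamma^2/f$ we may set $T=-r^2\cos2\vartheta/2f$ and ${\rm K}_2=2/(\epsilon r)^2$. The integral then gives $\omega\,dE_2/d\omega=4Gp^2/\pi f$. This agrees with (\ref{loss}) and (\ref{Ithin}), since $\langle\tau_+\rangle=1/\pi f$.

Equation (\ref{qed}) also gives the quantum spectrum of a fermion that passes the mass, which is the example treated in \cite{papini}. For $\kappa_1=-\kappa_2=1/f$ we have $F_0=s^{-1}(1-\eta^2)^{-1/2}$ and $F_1=2s^{-2}(1-\eta^2)^{-3/2}$, now with $\eta=sy(1-y)/f$. Subtracting the flat kernels and rotating the contour to $s=-it/\Omega$, we find
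\begin{equation}\label{qthin}
\frac{d{\cal P}}{dx}=\frac{\alpha}{\pi}\int_0^1dy\int_0^\infty dt\,e^{-t}
\left\{\frac{S(x)}{t}\Big[1-\frac{1}{(1+c^2t^2)^{3/2}}\Big]+x\Big[1-\frac{1}{(1+c^2t^2)^{1/2}}\Big]\right\},
\end{equation}
\[
c=2\chi\,y(1-y)\frac{1-x}{x}\,,\qquad \chi=\frac{p}{m^2f}=\frac{4GMp}{m^2b^2}\,.
\]
At fixed $x$ and small $\chi$ this is quadratic in $GM$. The expansion fails for $x\lesssim\chi$, and that range carries the loss, $E_1/p=4\alpha\chi/3\pi$. For large $c$ the $t$ integral that multiplies $S$ tends to $\ln(c/2)+1-\gamma_E$, where $\gamma_E$ is Euler's constant. Integration over $y$ and $x\,dx$ then gives
\begin{equation}\label{qloss}
\frac{E_1}{p}\simeq\frac{4\alpha}{3\pi}\Big(\ln\chi-\gamma_E-\frac38\Big)\qquad(\chi\gg1)\,.
\end{equation}
Recoil thus turns the linear growth of the fractional loss into a logarithmic one. Ordinary compact stars are far from this regime. An electron of $10^{15}$ eV that passes $100$ km from a star with $GM=2$ km has $\chi\approx6\times10^{-10}$, and loses about $2$ keV through this mechanism.

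Consider finally the light ring $\rho=3GM$. There $K=\lambda^2{\rm diag}(1,-1)$ with $\lambda=1/\sqrt3\,GM$, and Schwarzschild time advances by $3\,du$. With $\zeta=\lambda s$ we have $\lambda B={\rm diag}(\sin\zeta,\sinh\zeta)$. Put $f_1=(i\sin\zeta)^{-1/2}$ and $f_2=(i\sinh\zeta)^{-1/2}$, and let primes now denote $d/d\zeta$. The kernels are
\[
-iF_0=\lambda f_1f_2\,,\qquad -F_1=\lambda^2(f_1^3f_2+f_1f_2^3)\,,\qquad
iF_2=4\lambda^3\left[f_1^3f_2^3-f_1''f_2+2f_1'f_2'-f_1f_2''\right].
\]
Just below the real axis, with $c_n=(2n)!/4^n(n!)^2$,
\[
f_1=\sqrt2\sum_{n\ge0}c_ne^{-i(2n+1/2)\zeta}\,,\qquad f_1^3=2\sqrt2\sum_{n\ge0}(2n+1)c_ne^{-i(2n+3/2)\zeta}\,.
\]
A shift of the contour by $-i\pi/2$ turns $i\sinh\zeta$ into $\cosh\zeta$ and gives
\[
\int d\zeta\,e^{-iw\zeta}f_2^{2\beta}=\frac{2^{\beta-1}}{\Gamma(\beta)}\,{\cal G}_\beta(w)\,,\qquad
{\cal G}_\beta(w)=e^{-\pi w/2}\,\Big|\Gamma\Big(\frac{\beta+iw}{2}\Big)\Big|^2 .
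\]
Set $\nu=\Omega/\lambda$ and $w_n=\nu+2n+\frac12$. Equation (\ref{qed}) then yields the rate
\begin{equation}\label{qring}
\frac{d{\cal P}}{dx\,du}=\frac{\alpha\lambda}{2\pi^{3/2}}\sum_{n\ge0}c_n
\Big\{S(x)\big[2{\cal G}_{3/2}(w_n)+(2n+1){\cal G}_{1/2}(w_n+1)\big]+x\nu\,{\cal G}_{1/2}(w_n)\Big\}\,.
\end{equation}
This extends geodesic synchrotron radiation to include spin and recoil. For $x\to0$ its cutoff $e^{-\pi\nu}$ is the known one, with critical harmonic $12\gamma^2/\pi$ \cite{gsr}.

For gravitons we integrate the derivatives of $f_2$ by parts and find
\begin{equation}\label{gring}
\omega\frac{dE_2}{d\omega\,du}=\frac{2Gp^2\lambda^2}{\pi^{3/2}}\sum_{n\ge0}c_n
\Big[(4n+1+\nu)^2{\cal G}_{1/2}(w_n)+8(2n+1){\cal G}_{3/2}(w_n+1)\Big]\,.
\end{equation}
At $\nu=0$ the first three terms of the sum are $3.1606$, $0.0292$ and $0.0001$, and the rest are negligible. The loss per unit $\ln\omega$ and per unit Schwarzschild time is $0.1273\,p^2/GM^2$. The coefficient is twice the constant $0.063653$ obtained by Barausse \cite{barausse} from the multipole fluxes, which are shared equally between infinity and the horizon. This is the second test. On a winding orbit $\dot\phi\simeq\lambda$, so (\ref{gring}) also fixes the growth of (\ref{Ischw}) with the angle. The single function $I_2$ therefore runs from $\theta^2/\pi GM$ for $\theta\ll1$ to $1.146\,\lambda\theta$ for $\theta\gg1$.

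In summary, the probability of a forbidden two-body process in a plane wave follows from its field-free vertex by the rule (\ref{master}), to all orders in the metric deviation and beyond caustics. In vacuum the classical emission of scalars, photons and gravitons is governed by the conjugate points of a single geodesic, through (\ref{loss}). Within the Penrose expansion this determines the leading high-energy loss of a test particle at arbitrary deflection. To our knowledge the general formulas (\ref{qed}) and (\ref{loss}), the Schwarzschild result (\ref{Ischw}), the correction in (\ref{small}), and the quantum spectra (\ref{qthin}) and (\ref{qring}) are new. For gravitons we have fixed the coefficient of $\ln\gamma$. The constant that accompanies it involves wavelengths of order $L$ and requires the full geometry.

\end{document}
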